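# Optimal packings of Hamilton cycles in Dirac graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühn, Lapinskas and Osthus conjectured that an $n$-vertex graph $G$ with minimum degree at least $n/2$ contains $\mathrm{reg}_{\rm even}(G)/2$ edge-disjoint Hamilton cycles, where $\mathrm{reg}_{\rm even}(G)$ is the largest even degree of a regular spanning subgraph. This bound is optimal for each individual graph. We prove the conjecture for all sufficiently large $n$. We also characterise the large Hamilton decomposable graphs of degree at least $(1/2-\varepsilon_0)n$, and prove the directed analogue of the conjecture for semidegree at least $(1/2+\varepsilon)n$.

## 1. Introduction

Let $\mathrm{ham}(G)$ be the maximum number of edge-disjoint Hamilton cycles in $G$. Clearly $\mathrm{ham}(G)\le \mathrm{reg}_{\rm even}(G)/2$. In 2012, Kühn, Lapinskas and Osthus [5, Conjecture 6] conjectured that equality holds whenever $\delta(G)\ge n/2$. The conjecture is repeated in [1] and in the surveys [8, 10]. To my knowledge, the best previous results, all for large $n$, are the following.

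* Kühn and Osthus [7] proved equality when $\delta(G)\ge(2-\sqrt2+\varepsilon)n$, where $2-\sqrt2\approx0.586$.
* Ferber, Krivelevich and Sudakov [4] proved $\mathrm{ham}(G)\ge(1-\varepsilon)\mathrm{reg}_{\rm even}(G)/2$ when $\delta(G)\ge(1/2+\varepsilon)n$.
* Csaba, Kühn, Lo, Osthus and Treglown [1] proved Nash-Williams' conjecture that even-regular graphs of degree at least $\lfloor n/2\rfloor$ have Hamilton decompositions. Building on [5], they also proved the weaker form of the conjecture in which $\mathrm{reg}_{\rm even}(G)$ is replaced by its minimum over all graphs with the same order and minimum degree.

**Theorem 1.** *There is $n_0$ such that every graph $G$ on $n\ge n_0$ vertices with $\delta(G)\ge n/2$ satisfies $\mathrm{ham}(G)=\mathrm{reg}_{\rm even}(G)/2$.*

One ingredient takes the Hamilton decomposition theorem of [1] linearly far below its degree threshold.

**Theorem 2.** *There are $\varepsilon_0>0$ and $n_0$ such that, for $n\ge n_0$ and even $r\ge(1/2-\varepsilon_0)n$, an $r$-regular graph on $n$ vertices has a Hamilton decomposition if and only if it is $r$-edge-connected.*

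For a digraph $G$, let $\delta^0(G)$ be its minimum semidegree and $\mathrm{reg}(G)$ the largest degree of a regular spanning subdigraph. The next result was known with $2-\sqrt2$ in place of $1/2$ [7, Theorem 1.6].

**Theorem 3.** *For every $\varepsilon>0$ and all large $n$, every $n$-vertex digraph $G$ with $\delta^0(G)\ge(1/2+\varepsilon)n$ satisfies $\mathrm{ham}(G)=\mathrm{reg}(G)$.*

**Method.** We follow the scheme that Sárközy and Selkow [9] used for $k$-ordered Hamilton cycles. Unless a Dirac graph is nearly bipartite or nearly two cliques, any two sets of about $n/2$ vertices are joined by many edges, and this supplies the connections needed in a regularity argument. Near two cliques, one finds bridges, joins them by short paths, and finishes by Hamilton-connectedness.

We apply the first part of this scheme to the alternating paths of a densest regular factor. This lets us switch to an expanding factor of exactly the same degree (Section 3). When the degree is close to $n/2$, switching produces enough bridges (Section 4). We then run the bridging argument inside small sets indexed by a projective plane, and decompose everything that remains using the Kühn–Osthus theorem (Sections 5 and 6).

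Localised path systems and virtual edges are ideas from [1], and the nearly bipartite case follows from results there. Switching to raise edge-connectivity goes back to Edmonds [3].

## 2. Notation and quoted results

In a graph or digraph, $e(X,Y)$ counts the ordered pairs $(x,y)\in X\times Y$ for which $xy$ is an edge, and $e(X)$ counts the edges inside $X$. An *$r$-factor* is an $r$-regular spanning subgraph. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$.

An $n$-vertex graph or digraph is a *robust $(\nu,\tau)$-expander* if, whenever $\tau n\le|X|\le(1-\tau)n$, at least $|X|+\nu n$ vertices have at least $\nu n$ (in-)neighbours in $X$. A graph is

* *$\varepsilon$-close to two cliques* if $e(A,A^c)\le\varepsilon n^2$,
* *$\varepsilon$-close to $K_{n/2,n/2}$* if $e(A)\le\varepsilon n^2$,
* *$\varepsilon$-bipartite* if $e(A),e(A^c)\le\varepsilon n^2$,

in each case for some set $A$ of size $\lfloor n/2\rfloor$.

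**Theorem A** ([6]; [7, Theorems 1.1 and 1.2]). *For every $\alpha>0$ there is $\tau>0$ such that the following holds for every $\nu>0$ and all large $n$. An $r$-regular digraph, or an $r$-regular graph with $r$ even, has a Hamilton decomposition if $r\ge\alpha n$ and it is a robust $(\nu,\tau)$-expander.*

**Lemma B** ([5]; [1, Lemma 1.3.2]). *Let $1/n\ll\kappa\ll\nu\ll\tau,\varepsilon$. A graph with minimum degree at least $(1/2-\kappa)n$ is $\varepsilon$-close to two cliques, is $\varepsilon$-close to $K_{n/2,n/2}$, or is a robust $(\nu,\tau)$-expander.*

**Theorem C** ([2, Theorems 1.5 and 1.6], published in [1]).

*(a) There is $\varepsilon>0$ such that every large $\varepsilon$-bipartite regular graph of even degree at least $(1/2-\varepsilon)n$ has a Hamilton decomposition.*

*(b) For every $\alpha>0$ there is $\varepsilon>0$ such that the following holds for large $n$. If $G$ is $\varepsilon$-bipartite, $\delta(G)\ge(1/2-\varepsilon)n$, and $G$ has an $r$-factor with $r$ even and $n/100\le r\le(1/2-\alpha)n$, then $\mathrm{ham}(G)\ge r/2$.*

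We also use that $\mathrm{reg}_{\rm even}(G)\ge(n-2)/4$ under the hypothesis of Theorem 1 [1, Section 1.1], and that $\mathrm{reg}(G)\ge\lfloor n/4\rfloor$ under that of Theorem 3 [7, Theorem 1.6].

An ordered pair *crosses* $(X,Y)$ if it lies in $X\times Y^c$ or in $X^c\times Y$. Put
$$\partial_F(X,Y)=e_F(X,Y^c)+e_F(X^c,Y).$$
Call $(X,Y)$ a *$\tau$-pair* if $\tau n\le|X|\le(1-\tau)n$. If $F$ is $r$-regular, then
$$e_F(X^c,Y)-e_F(X,Y^c)=r(|Y|-|X|).\tag{1}$$

**Lemma 4.** *(a) If $F$ is regular and $\partial_F(X,Y)\ge3\nu n^2$ for all $\tau$-pairs, then $F$ is a robust $(\nu,\tau)$-expander.*

*(b) Let $1/n\ll\kappa$. Suppose that a regular digraph has a vertex $z$ such that any two vertices other than $z$ have at least $\kappa n$ common outneighbours. Then it has a Hamilton decomposition.*

*Proof.* (a) Given $X$, let $Y$ be the set of vertices with at least $\nu n$ inneighbours in $X$. Then $e_F(X,Y^c)\le\nu n^2$. If $|Y|<|X|+\nu n$, then (1) gives $\partial_F(X,Y)<3\nu n^2$.

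(b) Given a $\tau$-pair $(X,Y)$, take at least $\tau n-1$ disjoint pairs $x\in X$, $x'\notin X$ avoiding $z$. For each common outneighbour $y$, one of $xy,x'y$ crosses $(X,Y)$. So $\partial(X,Y)\ge\kappa\tau n^2/2$. Apply (a) and Theorem A with $\alpha=\kappa$. ∎

## 3. Switching to an expanding factor

Following [9], call $G$ *$\beta$-non-extremal* if $e_G(X,Y)\ge\beta n^2$ whenever $|X|,|Y|\ge(1/2-\beta)n$.

**Proposition 5.** *Let $1/n\ll\gamma\ll\alpha,\beta,\tau$. Let $G$ be a $\beta$-non-extremal graph or digraph with minimum (semi)degree $\delta n\ge n/2$. If $G$ has an $r$-factor with $\alpha n\le r\le(\delta-\alpha)n$, then it has an $r$-factor $F$ with $\partial_F(X,Y)\ge\gamma n^2$ for all $\tau$-pairs.*

*Proof.* Choose $\gamma\ll\theta\ll1/L\ll\varepsilon\ll d\ll\alpha,\beta,\tau$.

For an $r$-factor $F$, write $R=G-E(F)$. An *$\ell$-switch* is a sequence $x_1,y_1,\dots,x_\ell,y_\ell$ of distinct vertices with $x_iy_i\in R$ and $x_{i+1}y_i\in F$, indices taken modulo $\ell$. Adding the former edges to $F$ and deleting the latter gives another $r$-factor.

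**Claim.** *Suppose $\partial_F(X,Y)\le\theta n^2$ for a $\tau$-pair $(X,Y)$. Then for some $\ell\le L$ there are at least $\theta n^{2\ell}$ $\ell$-switches in which some $x_iy_i$ crosses $(X,Y)$.*

Define a digraph on two copies $V^+,V^-$ of $V(G)$. It has an arc $x^+\to y^-$ when $xy\in R$, and an arc $y^-\to x^+$ when $xy\in F$. Its minimum outdegree is at least $\alpha n$.

Apply the degree form of the regularity lemma for digraphs, refining the partition $X^+,(X^c)^+,Y^-,(Y^c)^-$. We obtain a reduced digraph on at most $L$ clusters of equal size $m\ge n/L$. Its arcs are $\varepsilon$-regular pairs of density at least $d$. For each vertex in a cluster, all but at most $3dn$ of its outgoing arcs follow arcs of the reduced digraph.

Let $\mathcal K$ be a strong component of the reduced digraph with no outgoing arcs, and let $P^+\cup S^-$ be the union of its clusters. Put $p=|P|/n$, $s=|S|/n$ and $\rho=r/n$. Then $p,s\ge\alpha/2$ and
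$$e_R(P,S^c)\le3dn^2,\qquad e_F(P^c,S)\le3dn^2.\tag{2}$$
In the next estimates, implicit constants depend only on $\alpha$. By (1) and (2), $s\le p+O(d)$. Also
$$ps\ge \frac{e_R(P,S)+e_F(P,S)}{n^2}\ge(\delta-\rho)p+\rho s-6d,$$
so
$$\frac{\delta-\rho}{s}+\frac{\rho}{p}\le1+O(d).\tag{3}$$

Suppose $p\le1/2+\sqrt d$. Then the two terms in (3) are at least $2(\delta-\rho)-O(\sqrt d)$ and $2\rho-O(\sqrt d)$. Since $2\delta\ge1$, both estimates are tight up to $O(\sqrt d)$. As $\rho,\delta-\rho\ge\alpha$, this forces $p,s=1/2+O(\sqrt d)$. Now (1) and (2) give $e_G(P,S^c)=O(\sqrt d)n^2$, contradicting non-extremality.

Hence $p>1/2+\sqrt d$, and every vertex has at least $\sqrt d\,n$ inneighbours in $P$ in $G$.

Suppose that $P^+\cup S^-$ lies inside $X^+\cup Y^-$ or inside its complement. By symmetry, assume $P\subseteq X$ and $S\subseteq Y$. By (1), $|Y^c|\ge\tau n/2$. Therefore
$$\tfrac12\tau\sqrt d\,n^2\le e_G(P,Y^c)\le(3d+\theta)n^2,$$
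a contradiction.

So some arc of $\mathcal K$ goes between $X^+\cup Y^-$ and its complement. It represents edges of $R$, because $dm^2>\theta n^2$. It lies on a directed cycle in $\mathcal K$. Traversing this cycle twice if it has length two, we get a closed walk of length $2\ell$ with $2\le\ell\le L$.

At least $(dm/2)^{2\ell}$ closed walks of vertices follow this walk. To see this, choose the first vertex with typical in- and outdegree to the adjacent clusters. Then successively choose outneighbours with typical outdegree to the next cluster, and choose the last two vertices together using regularity. Only $O(n^{2\ell-1})$ of these walks repeat a vertex of $G$. This proves the claim.

Now choose the $r$-factor $F$ to minimise
$$\Phi(F)=\sum_{\tau\text{-pairs }(X,Y)}2^{-\partial_F(X,Y)}.$$
Pick $\ell\in[L]$ uniformly, and then a uniformly random sequence of $2\ell$ vertices. Perform the switch if the sequence is one, and call the resulting factor $F'$. No value of $\partial$ falls by more than $2L$.

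Consider a $\tau$-pair with $\partial_F(X,Y)\le2\gamma n^2$. An edge crossing it is added with probability at least $\theta/L$, and one is deleted with probability at most $4L\gamma$. So in expectation its term in $\Phi$ is multiplied by at most
$$1-\tfrac12(\theta/L-4L\gamma)+4L\gamma\,4^L\le1-\theta/(4L).$$
It follows that
$$\Phi(F)\le\mathbb E\,\Phi(F')\le\Big(1-\frac{\theta}{4L}\Big)\Phi(F)+4^{n+L}2^{-2\gamma n^2}.$$
Thus $\Phi(F)<2^{-\gamma n^2}$, which proves the proposition. ∎

## 4. Switching to an edge-connected factor

**Proposition 6.** *Let $\varepsilon=10^{-6}$, let $n$ be large, and let $r\ge(1/2-\varepsilon)n$ be even. If a graph $G$ with $\delta(G)\ge n/2$ has an $r$-factor, then it has an $r$-edge-connected $r$-factor.*

*Proof.* Choose an $r$-factor $F$ with maximum edge-connectivity $\lambda$ and, subject to this, with the fewest cuts of size $\lambda$. Suppose $\lambda<r$. All cuts are even, so $\lambda\le r-2$.

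Write $\mathrm{cut}(X)=e_F(X,X^c)$. In any $r$-regular graph,
$$\mathrm{cut}(X)\ge|X|(r+1-|X|).\tag{4}$$
So both sides of a minimum cut $(A,B)$ have at least $r+1$ vertices. Put $\rho=\lceil n/2\rceil-r$, so that $1\le\rho\le\varepsilon n+1$. The graph $R=G-E(F)$ has minimum degree at least $\rho$.

Call the edges between $A$ and $B$ *crossing*. Let $c(v)$ be the number of crossing $F$-edges at $v$, and let $N(v)$ be the set of $F$-neighbours of $v$ on its own side. Then:

* $c$ sums to $\lambda$ on each side;
* $c(v)\le r/2$, by minimality of the cut;
* at most $2\rho+c(v)$ vertices on the side of $v$ lie outside $N(v)$.

A closed trail is *good* if it has length at most $r/2$, alternates between $F$ and $R$, and contains a crossing $R$-edge but no crossing $F$-edge.

**Claim 1.** *(I) There is no good cycle. (II) There is no good trail with exactly two crossing edges all of whose vertices satisfy $c(v)\le r/4$.*

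Suppose that $T$ is such a trail, chosen shortest in case (I). Let it have $2j$ crossing edges. Switch along $T$ to get an $r$-factor $F'$, and use primes for quantities in $F'$. Then $\mathrm{cut}'(A)=\lambda+2j$. We show that every nontrivial cut with $\mathrm{cut}'(X)\le\lambda$ satisfies $\mathrm{cut}(X)\le\mathrm{cut}'(X)$. This contradicts the choice of $F$.

Consider the four intersections of $A$ or $B$ with $X$ or $X^c$, and also the set $Z=A\triangle X$. Each has $F'$-cut at most $\mathrm{cut}'(A)+\mathrm{cut}'(X)\le5r/2$. By (4), each has at most $2$ or at least $r-1$ vertices. The sets $A,B,X,X^c$ have between $r+1$ and $n-r-1$ vertices, so each contains exactly one large intersection. After complementing $X$ if necessary, we therefore have $1\le|Z|\le2$.

Let $\iota$ indicate that $Z$ is a non-crossing edge of $F$, and let $\chi$ indicate that it is a crossing edge of $F$. Then
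$$\mathrm{cut}(X)=\mathrm{cut}(A)+\sum_{z\in Z}(r-2c(z))-2\iota+2\chi,\tag{5}$$
and the same identity holds in $F'$.

In case (II), $c'\le r/2$ everywhere. So (5) in $F'$ forces $c'=r/2$ on $Z$. Thus $Z$ avoids $T$, and $\mathrm{cut}'(X)=\mathrm{cut}(X)+2$.

In case (I), every vertex meets at most one added edge, and $\chi'\ge\chi$. So by (5), $\mathrm{cut}'(X)<\mathrm{cut}(X)$ is possible only if $j=1$, $Z=\{z,z'\}$, and both $z$ and $z'$ gain a crossing edge. Since $\mathrm{cut}'(A)\ge c'(z)+c'(z')-\chi'$, we then have
$$2r-2\ge\mathrm{cut}'(A)+\mathrm{cut}'(X)\ge2r-2\iota'.$$
So $zz'$ is a non-crossing edge of $F'$. It was not added, so it is an edge of $F$ outside $T$. Replacing the part of $T$ on that side by $zz'$ gives a shorter good cycle, a contradiction. This proves Claim 1.

Suppose $\rho=1$. Then $|A|=|B|=r+1$. Each side has three vertices with $c=0$. Such a vertex $v$ is $F$-adjacent to the rest of its side, so it has an $R$-neighbour $\varphi(v)$ on the other side. Among the nine pairs $a\in A$, $b\in B$ of these vertices, one has $\varphi(a)\ne b$ and $\varphi(b)\ne a$. Then $a\,\varphi(a)\,b\,\varphi(b)$ is a good cycle. Hence $\rho\ge2$.

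At most $\sqrt n$ vertices have $c(v)\ge\sqrt n$. Every other vertex is $F$-adjacent to all but at most $3\varepsilon n$ vertices on its side. Consequently a matching of more than $7\varepsilon n$ crossing $R$-edges would yield a good 4-cycle. So there is a set $C$ with $|C|\le15\varepsilon n$ that meets all crossing $R$-edges and contains all vertices with $c(v)\ge\sqrt n$. Call a vertex $v$

* *ordinary* if $v\notin C$;
* *open* if it meets a crossing $R$-edge;
* *sheltered* if $N(v)$ contains fewer than $r/10$ open vertices.

A *link* is an alternating path within one side that starts and ends with an $F$-edge and has ordinary internal vertices. Its two ends may coincide.

**Claim 2.** *Let $v$ be sheltered. There is a link of length 3 from $v$ to any other ordinary vertex on its side. There is a link of length 5 from $v$ to any sheltered vertex on its side, including $v$. The internal vertices can be chosen to avoid any given $r/1000$ vertices.*

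Take a maximal matching $M_v$ of $R$-edges $xx'$ with $x\in N(v)$, using only ordinary vertices other than $v$ on the side of $v$. We first show that $|M_v|\ge r/100$.

Suppose not. Let $Q$ consist of the vertices of $V(M_v)\cup C$ on this side, other than $v$. Then $|Q|\le r/40$. Each non-open vertex of $N(v)\setminus Q$ has all its $R$-neighbours in $Q$. Hence
$$\rho\Big(r-c(v)-\frac r{10}-\frac r{40}\Big)\le\sum_{y\in Q}(2\rho+c(y))<\frac{\rho r}{20}+r-c(v).$$
This gives $(\rho-1)(r-c(v))<7\rho r/40$. But the left side is at least $\rho r/4$, a contradiction.

If $y$ is ordinary, all but at most $3\varepsilon n$ edges $xx'\in M_v$ have $x'\in N(y)$. This gives a link $vxx'y$. If $v'$ is sheltered, choose $yy'\in M_{v'}$ with $y\in N(v')$. Link $v$ to $y'$ as above, and append $y'yv'$. The matchings are large enough to avoid all prescribed or previously chosen vertices. This proves Claim 2.

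We record two more facts.

(i) A side of size at most $\lceil n/2\rceil-1$ has at least $r/2$ open vertices. Indeed, each of its vertices has at least two crossing $G$-edges, so its non-open vertices have $c\ge2$.

(ii) On a side of size at most $\lceil n/2\rceil$, the non-open vertices have $c\ge1$. So at least three of its vertices are open. If fewer than $r/10$ are open, then each open vertex has $c\le r/10$.

*Case 1: both sides have at least $r/10$ open vertices.* Greedily choose vertex-disjoint links of length 1 or 3 from each $v\in C$ to an ordinary open vertex $y_v$. Use a single edge if $v$ is not sheltered, and Claim 2 otherwise. Each $y_v$ has a crossing $R$-edge to some $\varphi(v)\in C$. A cycle of the map $\varphi:C\to C$ gives a good cycle of length at most $4|C|$, contradicting (I).

*Case 2: both sides have fewer than $r/10$ open vertices.* Then all vertices are sheltered, and $|A|=|B|=n/2$ by (i). By (ii), there are crossing $R$-edges $ab,a'b'$ with distinct $a,a'\in A$, and all their ends have $c\le r/10$. Linking $a$ to $a'$ and $b$ to $b'$ contradicts (II).

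*Case 3: $A$ has at least $r/10$ open vertices and $B$ has fewer, or vice versa.* Assume the former, so all vertices of $B$ are sheltered. Let $O$ be the set of ordinary open vertices of $A$. The graph $F[O]$ is nearly complete, so it is connected.

If $aa'\in F[O]$ and $ab,a'b'$ are crossing $R$-edges, then $b=b'$. Otherwise a link from $b$ to $b'$ would complete a good cycle. So all crossing $R$-edges at $O$ end in one vertex $z$.

If $|B|\le\lceil n/2\rceil$, then $c(z)\le r/10$ by (ii). Otherwise $|A|\le\lceil n/2\rceil-1$, so every ordinary vertex of $A$ has an $F$-neighbour in $B\setminus\{z\}$. This gives $c(z)\le|C|\le r/10$. Now a path $zaa'z$ with $aa'\in F[O]$, together with a link from $z$ to itself, contradicts (II). ∎

## 5. Two lemmas on almost complete graphs

The first lemma is the bridging argument of [9].

**Lemma 7.** *Let $W,W'$ be large disjoint vertex sets in a graph $\Gamma$. Suppose that in each of $\Gamma[W]$ and $\Gamma[W']$, every vertex is adjacent to at least nine tenths of the vertices. Let $J$ be a linear forest, not necessarily in $\Gamma$, with no isolated vertices and at most $\min(|W|,|W'|)/10$ vertices. Suppose that all ends of its paths lie in $W\cup W'$, and that the number of paths with one end in each set is positive and even. Then edges of $\Gamma[W]\cup\Gamma[W']$ extend $J$ to a cycle with vertex set $V(J)\cup W\cup W'$.*

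*Proof.* Order and direct the paths cyclically as follows: one path from $W$ to $W'$; all paths with both ends in $W'$; the other paths between the two sets, in alternating directions; all paths with both ends in $W$. Each gap between consecutive paths lies within one set, and each set has a gap.

Fill all but one gap in each set with distinct common neighbours outside $V(J)$. In each set, the unused vertices and the ends of the last gap induce a graph of some order $N$ with minimum degree at least $(N+1)/2$. Such a graph is Hamilton-connected, so the last gap can be filled using all these vertices. ∎

The second lemma splits an almost complete graph into pieces with prescribed vertex sets and degrees.

**Lemma 8.** *Let $1/m\ll1/K$ and $K\ge100$. Let $H$ be a graph on $m$ vertices with $\delta(H)\ge0.99m$. Let $U_1,\dots,U_K$ be vertex sets of size at least $0.99m$, with each vertex in at least $0.99K$ of them. Let $f_p^+,f_p^-:U_p\to\mathbb N$ have equal sums and differ by at most 1 at each vertex. Suppose that $f_p=f_p^++f_p^-$ satisfies*
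$$f_p(x)=(1\pm0.01)m/K,\qquad\sum_{p:\,x\in U_p}f_p(x)=d_H(x).$$
*Then $H$ can be oriented and decomposed into digraphs $D_p$ on $U_p$ with outdegrees $f_p^+$ and indegrees $f_p^-$, such that any two vertices of $D_p$ have at least $m/(30K^2)$ common outneighbours.*

*Proof.* Call the index $p$ *available* to the vertices and edges inside $U_p$.

*A fractional solution.* Split the unit weight of each edge $e$ equally among its at least $0.98K$ available indices, giving weights $w_p(e)$. The $w_p$-degree of $x\in U_p$ differs from $f_p(x)$ by at most $0.04m/K$. The errors at $x$ sum to zero. We cancel them by transfers from indices with a surplus to indices with a deficit.

To transfer an amount $a$ from $p$ to $p'$ at $x$, consider the $N\ge m^2/3$ triangles $xyz$ in $H[U_p\cap U_{p'}]$. For each, move weight $a/(2N)$ from $p$ to $p'$ on $xy$ and $xz$, and from $p'$ to $p$ on $yz$. This changes weighted degrees only at $x$. Over all transfers, each $w_p(e)$ changes by at most
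$$3m\cdot\frac{3}{2m^2}\cdot\frac{0.04m}{K}<\frac1{2K}.$$
So we obtain weights of at least $1/(2K)$ on all available indices, with weighted degrees exactly $f_p$.

*Random rounding.* Independently give each edge $e$ index $p$ with probability $w_p(e)$, and a uniformly random direction. By Chernoff's bound, we may assume that all in- and outdegrees are within $m^{2/3}$ of their targets and that the following holds.

(P) For any $p,p'$, possibly equal, and distinct $x,x'\in U_p\cap U_{p'}$, there are at least $m/(20K^2)$ paths $xyx'$ whose edges have indices $p,p'$ and any prescribed directions.

From now on, implicit constants depend on $K$. We correct the degrees in three rounds, each changing $O(m^{2/3})$ edges at every vertex. So (P) persists with $m/(30K^2)$ in place of $m/(20K^2)$.

In each round we need paths as in (P) with prescribed ends, or triangles $xyz$ with prescribed $x$ in which $xy,xz$ have index $p$ and $yz$ has index $p'$. Each vertex will be prescribed $O(m^{2/3})$ times. These paths and triangles can be chosen greedily to be edge-disjoint, with a union of maximum degree $O(m^{2/3})$. Indeed, (P) gives $\Omega(m)$ choices for each non-prescribed vertex. We avoid used edges, and vertices already chosen $Mm^{2/3}$ times. For a large constant $M$, this excludes only $O(m/M)+o(m)$ choices.

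*Round 1: parity.* Call $(x,p)$ *odd* if the degree of $x$ in index $p$ differs from $f_p(x)$ by an odd number. Each vertex and each index lies in an even number of odd pairs. Swapping distinct indices $p,p'$ on a path $xyx'$ toggles the four pairs in $\{x,x'\}\times\{p,p'\}$.

Pair up the odd indices at each vertex. For each resulting pair $\{p,p'\}$, pair up as many as possible of the vertices at which it occurs, and toggle. At most $K^2$ odd pairs remain.

If any remain, there are four distinct odd pairs $(x,p),(x',p),(x',p'),(x'',p')$, where possibly $x''=x$. Choose another index $p^*$ available to $x,x',x''$. Toggle $\{x,x'\}\times\{p,p^*\}$ and $\{x',x''\}\times\{p',p^*\}$. This reduces the number of odd pairs. Repeat until none remain.

*Round 2: degrees.* Swapping $p$ and $p'$ on a triangle as above transfers degree 2 from $p$ to $p'$ at $x$, and changes no other degree. Use this to make all degrees equal to $f_p$.

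*Round 3: directions.* For each $p$, the outdegree errors now sum to zero. Reversing a path $x\to y\to x'$ of index $p$ transfers one unit of outdegree from $x$ to $x'$. Use this to remove all remaining errors. ∎

## 6. Decomposing graphs close to two cliques

**Proposition 9.** *Let $1/n\ll\varepsilon\ll1$, and let $r=2t\ge(1/2-\varepsilon)n$. Every $r$-regular $r$-edge-connected graph $F$ on $n$ vertices that is $\varepsilon$-close to two cliques has a Hamilton decomposition.*

*Proof.* Fix the projective plane over the field of prime order $q=1009$. It has $K=q^2+q+1$ points and $K$ lines. Choose $\varepsilon\ll\zeta\ll\eta\ll1/K$.

Choose a partition $(A,B)$ minimising $e(A,B)$ subject to $|A|,|B|\ge n/3$. Define crossing edges and $c(v)$ as in Section 4. The number $e(A,B)$ is even and lies between $2t$ and $\varepsilon n^2$. Each side has a vertex with $c(v)\le3\varepsilon n$, so $|A|,|B|,r=(1/2\pm4\varepsilon)n$. Moving one or two vertices cannot decrease the cut, so
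$$c(v)\le t\ \text{ for all }v,\qquad c(v)+c(v')\le2t-1\ \text{ for every non-crossing edge }vv'.\tag{6}$$
We colour the edges with $t$ colours, each of which will become a Hamilton cycle.

**Step 1: crossing edges.** Let $V_1=\{v:c(v)\ge\eta n\}$. A crossing edge is *heavy* if it meets $V_1$, and *light* otherwise.

By (6) and König's theorem, the crossing edges can be coloured to form $t$ matchings. By exchanges along alternating paths, we may assume that their sizes differ by at most one. Each then has between $2$ and $5\varepsilon n$ edges.

Call $\lceil3\eta n\rceil$ of the colours *wild*, and the rest *tame*. In each tame colour with more than two light edges, recolour all but two of them with wild colours, one at a time. A light edge meets fewer than $2\eta n$ other crossing edges. So at least $\eta n$ wild colours are free for it, and we use one that currently has at most $\varepsilon n/\eta$ edges. Now every colour is a matching of size between $2$ and $\zeta n$, and each tame colour has at most two light edges.

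Pair up the colours of odd size. In each pair, move one edge from one colour to the other. If the pair contains a tame colour, move a heavy edge out of a tame colour; one exists because that colour has at least three edges.

Every colour now has positive even size, and at least $t/2$ colours are still matchings. Every other colour is a matching of size at least three plus one edge, so it is a linear forest with an isolated edge. In particular:

(∗) Every colour is a linear forest with an even number of crossing edges, and one of its components has exactly one crossing edge.

**Step 2: edges between exceptional vertices.** Let $V_0$ consist of the vertices that have $c(v)\ge\zeta n$ or meet at least $\sqrt n$ light edges of tame colours. Then $V_1\subseteq V_0$ and
$$|V_0|\le2\varepsilon n/\zeta+4t/\sqrt n\le\zeta n.$$
Call the other vertices *normal*. We colour the non-crossing edges inside $V_0$ while keeping (∗).

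Let $I$ be the set of colours that are matchings after Step 1. Call a non-crossing edge $vv'$ inside $V_0$ *critical* if more than half of the colours in $I$ consist of exactly two edges, one at $v$ and one at $v'$. Each side has at most one critical edge. By (6), we can give it a colour in which $v$ and $v'$ have total degree at most 1. This preserves (∗).

For each colour in $I$, *protect* one of its crossing edges, chosen uniformly and independently. If $vv'$ is not critical, then in at least $t/4$ colours of $I$, at least half of the crossing edges avoid both $v$ and $v'$. By Chernoff's bound, we may assume that for every such $vv'$ there are at least $t/10$ colours whose protected edge avoids both.

Colour the non-critical edges $vv'$ one at a time. Use one of these $t/10$ colours that is not used on a critical edge, and in which neither $v$ nor $v'$ yet has a neighbour in $V_0$. At most $2|V_0|+2$ colours are excluded. The new component is a path with at most three edges, and the protected edge stays isolated. So (∗) is preserved.

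**Step 3: localisation.** Uncolour every heavy edge $vx$ with $x$ normal. If it had colour $i$, give $v$ a *slot* of colour $i$ on the side of $x$. Next, for each $v\in V_0$ and each colour $i$, give $v$ slots of colour $i$ on its own side until its edges and slots of colour $i$ number two in total.

Fix $v\in V_0$ and a side. Since $d_F(v)=2t$, the number $s$ of slots of $v$ on this side equals the number of uncoloured edges from $v$ to this side. These edges all go to normal vertices. Either $s=0$ or $s\ge\eta n/2$.

We describe the next construction on side $A$, and perform it on $B$ as well. Let $A^\circ$ be the set of normal vertices in $A$, and put $m=|A^\circ|$.

Give each $x\in A^\circ$ an independent uniformly random line $L(x)$. For a tame colour $i$, at most two vertices of $A^\circ$ currently meet edges of colour $i$. Let $p_i$ be the first point, in an independent random ordering of the points, that lies on the lines of all these vertices. For a wild colour $i$, let $p_i$ be an independent uniformly random point. By symmetry, every $p_i$ is uniformly distributed.

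Changing $L(x)$ affects at most $k_x$ of the $p_i$, where $k_x<\sqrt n$ and $\sum_xk_x\le2t$. Thus $\sum_xk_x^2=O(n^{3/2})$. By the bounded differences inequality, each count below deviates from its mean by more than $n^{0.9}$ with probability $\exp(-\Omega(n^{0.3}))$. So we may assume the following.

* Each line labels $m/K+o(n)$ vertices of $A^\circ$.
* For each point $p$, the number $t_p$ of tame colours with $p_i=p$ satisfies $2t_p=m/K+O(\eta n)$.
* Suppose $v\in V_0$ has $s$ slots on this side. Then each point equals $p_i$ for $s/K+o(n)$ of these slots, where $i$ is the colour of the slot. Each line labels the other ends of $s/K+o(n)$ of the uncoloured edges from $v$ to this side.

Process the vertices $v\in V_0$ with $s>0$ in turn. We match the slots of $v$ to its uncoloured edges, and colour the edges accordingly. A slot of colour $i$ may be matched to $vx$ only if $p_i\in L(x)$ and $x$ does not yet meet colour $i$.

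To find this matching, choose integers
$$n_{p\ell}=\frac{s}{K(q+1)}+o(n)$$
for the incident point–line pairs, whose row and column sums are the slot and edge counts above. They exist: start from equal values and correct the sums along a spanning tree of the incidence graph. Split the slots and edges into corresponding groups of size $n_{p\ell}$.

At all times, a colour meets at most $5\zeta n$ normal vertices, and a normal vertex meets at most $2\zeta n$ coloured edges. So within corresponding groups, each slot or edge has at most $5\zeta n<n_{p\ell}/2$ forbidden partners. Hall's theorem gives the matching.

Put $W_p=\{x\in A^\circ:p\in L(x)\}$, so that $|W_p|=(q+1)m/K+o(n)$. Write $B^\circ$, $p_i'$ and $W_p'$ for the corresponding objects on side $B$.

The matchings only attached pendant edges at vertices of $V_0$, and they restored the number of crossing edges of each colour at each such vertex. So (∗) holds again. The colour classes $J_1,\dots,J_t$ have the following properties.

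1. They partition the edges that are crossing or meet $V_0$.
2. Each is a linear forest on at most $6\zeta n$ vertices in which every vertex of $V_0$ has degree 2.
3. Each has a positive even number of paths with ends on different sides.
4. If $i$ is tame, the normal vertices of $J_i$ lie in $W_{p_i}\cup W'_{p_i'}$.

**Step 4: wild colours.** In $F[A^\circ]$ and $F[B^\circ]$, each vertex has at most $3\zeta n$ non-neighbours. Use Lemma 7 with the sets $A^\circ,B^\circ$ to extend the wild $J_i$ successively to edge-disjoint Hamilton cycles. Throughout this step, each normal vertex is joined by unused edges to all but at most $7\eta n$ normal vertices on its side.

**Step 5: short cycles for tame colours.** Choose $2K$ distinct *gates* $u_p,\bar u_p\in A^\circ\setminus W_p$, two for each point $p$.

For each tame $i$ with $p_i=p$, reserve unused edges $u_px_i$ and $\bar u_p\bar x_i$, where $x_i,\bar x_i\in W_p\setminus V(J_i)$ are not gates. Choose the $2t_p$ such vertices for each $p$ to be distinct, which is possible greedily. Add to $J_i$ the path $x_iu_p\bar u_p\bar x_i$, whose middle edge is *virtual*. Do the same on side $B$.

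Apply Lemma 7 successively to these forests, using unused, unreserved edges inside $W_{p_i}$ and $W'_{p_i'}$. To check the degree condition, fix $x\in W_p$. The vertices of $W_p$ to which $x$ has no usable edge number at most

* $7\eta n$ from non-edges and Step 4;
* $\max_{p^*}t_{p^*}+2K$ from the reserved edges;
* $2t_p$ from extensions inside $W_p$;
* $m/K+o(n)$ from extensions inside the other sets $W_{p^*}$.

The last bound holds because $x,y\in W_p\cap W_{p^*}$ implies $L(x)=L(y)$. The total is at most $3m/K<|W_p|/10$, as required.

For each tame $i$ we obtain a cycle $C_i$ with two virtual edges. Its vertex set consists of $V_0$, $W_{p_i}$, $W'_{p_i'}$ and its four gates. All cycles found so far are disjoint in their real edges.

**Step 6: replacing the virtual edges.** Again we work on side $A$. Put
$$U_p=A^\circ\setminus(W_p\cup\{u_p,\bar u_p\}).$$
Choose disjoint sets $X_p,\bar X_p\subseteq U_p$, each of $t_p$ non-gates, joined by unused edges to $u_p$ and $\bar u_p$ respectively. Reserve these edges. Let $H$ be the graph of all remaining edges in $A^\circ$.

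Each vertex lies outside at most $q+2$ of the sets $U_p$. So Steps 5 and 6 have used at most $(q+2)(m/K+O(\eta n))+2K$ edges at any vertex. This shows that $X_p,\bar X_p$ can be chosen and that $\delta(H)\ge0.99m$.

For $x\in U_p$, define
$$f_p^+(x)=t_p-\mathbf 1_{\bar X_p}(x),\qquad f_p^-(x)=t_p-\mathbf 1_{X_p}(x).$$
Each wild colour has used two edges at $x\in A^\circ$. The tame colours and reservations belonging to $p$ have used exactly $2t_p$ edges at $x$ if $x\notin U_p$, and exactly $\mathbf 1_{X_p}(x)+\mathbf 1_{\bar X_p}(x)$ edges otherwise. Every edge leaving $A^\circ$ has been used. Since $d_F(x)=2t$,
$$d_H(x)=\sum_{p:\,x\in U_p}\big(f_p^+(x)+f_p^-(x)\big).$$
Thus Lemma 8 applies, and decomposes $H$ into oriented graphs $D_p$.

Add to $D_p$ a new vertex $z$, with arcs from $z$ to $X_p$ and from $\bar X_p$ to $z$. The resulting digraph is $t_p$-regular, and by Lemma 4(b) it has a Hamilton decomposition. Hence $D_p$, together with the edges from $u_p$ to $X_p$ and from $\bar u_p$ to $\bar X_p$, decomposes into $t_p$ paths from $u_p$ to $\bar u_p$, each with interior exactly $U_p$.

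Substitute these paths for the virtual edge $u_p\bar u_p$ in the $t_p$ cycles $C_i$ with $p_i=p$. Do the same on side $B$. Each $C_i$ becomes a Hamilton cycle of $F$. Together with the wild cycles, these form a Hamilton decomposition. ∎

## 7. Proofs of the theorems

**Proof of Theorem 2.** Each Hamilton cycle uses at least two edges of every cut, so $r$-edge-connectivity is necessary.

For sufficiency, take $\tau$ from Theorem A for $\alpha=1/3$, and choose $\varepsilon_0\ll\nu\ll\varepsilon,\tau$ with $\varepsilon$ sufficiently small. Apply Lemma B. If the graph is a robust expander, use Theorem A. If it is $\varepsilon$-close to two cliques, use Proposition 9. If it is $\varepsilon$-close to $K_{n/2,n/2}$, then it is $2\varepsilon$-bipartite because it is regular, and Theorem C(a) applies. ∎

**Proof of Theorem 1.** Let $r=\mathrm{reg}_{\rm even}(G)\ge(n-2)/4$, and take $\varepsilon_0\le10^{-6}$ as in Theorem 2. If $r\ge(1/2-\varepsilon_0)n$, then Proposition 6 and Theorem 2 give the result.

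So assume $r<(1/2-\varepsilon_0)n$. Choose $1/n\ll\nu\ll\varepsilon\ll\varepsilon_0$, and apply Lemma B with $\tau=1/3$.

*Case 1: $G$ is a robust $(\nu,1/3)$-expander.* Put $\beta=\nu^2/3$. If $|X|=\lceil(1/2-\beta)n\rceil$ and $|Y|\ge(1/2-\beta)n$, then at least $(\nu-2\beta)n$ vertices of $Y$ have at least $\nu n$ neighbours in $X$. So $G$ is $\beta$-non-extremal.

Apply Proposition 5 with $\alpha=\varepsilon_0$ and with the $\tau$ that Theorem A gives for this $\alpha$. By Lemma 4(a) and Theorem A, the resulting $r$-factor has a Hamilton decomposition.

*Case 2: $G$ is $\varepsilon$-close to $K_{n/2,n/2}$.* Let $A$ witness this, let $B=A^c$, and let $F$ be an $r$-factor. Since $F$ is regular, $e_F(B)\le2\varepsilon n^2$. Since $\delta(G)\ge n/2$, at most $3\varepsilon n^2$ edges between $A$ and $B$ are missing from $G$. So the set $B_0$ of vertices of $B$ with fewer than $(1/2-\sqrt\varepsilon)n$ neighbours in $A$ has size at most $4\sqrt\varepsilon n$.

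Delete the edges inside $B\setminus B_0$ that are not in $F$. The resulting graph contains $F$, is $5\sqrt\varepsilon$-bipartite, and has minimum degree at least $(1/2-\sqrt\varepsilon)n$. Theorem C(b) gives $r/2$ edge-disjoint Hamilton cycles.

*Case 3: $G$ is $\varepsilon$-close to two cliques, with sides $A,B$.* Choose an even $r'=(1-\varepsilon_0)n/2\pm1$. We construct an $r'$-factor, contradicting the maximality of $r$.

Let $V_0$ be the set of vertices with at least $\sqrt\varepsilon n$ neighbours on the other side, so that $|V_0|\le2\sqrt\varepsilon n$. For each $v\in V_0$, select $r'$ edges from $v$ to $V(G)\setminus V_0$, with an even number going to each side.

Let $H$ be $G[A\setminus V_0]$ or $G[B\setminus V_0]$. For $x\in V(H)$, let $g(x)$ be $d_H(x)-r'$ plus the number of selected edges at $x$. It suffices to find a subgraph of $H$ with degrees $g$ and delete it. The sum of $g$ is even, and $\gamma n\le g\le2\gamma n$, where $\gamma=\varepsilon_0/3$.

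Take $J\subseteq H$ with $d_J\le g$ and with as many edges as possible. In $H-E(J)$, every vertex is adjacent to all but at most $3\gamma n$ vertices. The vertices with $d_J<g$ are independent in this graph, so there are at most $3\gamma n$ of them. Hence $e(J)\ge\gamma n^2/6$.

Suppose $d_J\ne g$. By parity, there are two deficient vertices $x,y$, or one vertex $x=y$ deficient by at least 2. At most $6\gamma n$ vertices are not common neighbours of $x$ and $y$ in $H-E(J)$. They meet at most $12\gamma^2n^2<e(J)$ edges of $J$. So some $zw\in J$ can be replaced by $xz$ and $yw$, contradicting the choice of $J$. Thus $d_J=g$, and Case 3 cannot occur. ∎

**Proof of Theorem 3.** We may assume $\varepsilon\le1/5$. Let $r=\mathrm{reg}(G)\ge\lfloor n/4\rfloor$.

If $r\ge(1+\varepsilon)n/2$, then any two vertices of an $r$-factor have at least $\varepsilon n$ common outneighbours, and Lemma 4(b) applies.

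Otherwise $r\le\delta^0(G)-\varepsilon n/2$. The semidegree condition makes $G$ $(\varepsilon/10)$-non-extremal. Proposition 5 with $\alpha=\varepsilon/2$, Lemma 4(a) and Theorem A give an $r$-factor with a Hamilton decomposition. ∎

These results leave open the conjecture for $n<n_0$, and its directed analogue at the exact threshold $\delta^0(G)\ge n/2$.
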